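\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb{Z}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{pr}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\begin{frontmatter}
\title{Pinning model with substitution sequences: Luck's criterion and the relevant regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the pinning model with return exponent $\alpha\in(0,1)$ in a deterministic aperiodic potential of strength $\beta$, such as one generated by a primitive substitution. Luck's extension of the Harris criterion predicts that a weak potential with wandering exponent $w$ is irrelevant if $w<1-\alpha$ and relevant if $w>1-\alpha$. We prove that this is the threshold. Below it, the free energy and the critical two-point function keep their homogeneous exponents. Above it, the homogeneous critical point is unstable, with crossover length $\beta^{-1/(\alpha+w-1)}$, and for ordered substitutions the exponent of the two-point function changes at every $\beta>0$. For a family of substitutions whose wandering exponents are dense in $(1-\alpha,1)$, we also find the new exponent of the free energy: for every $\beta>0$ it equals $1/(\alpha w)$, up to an error that vanishes as the substitution gets longer.
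\end{abstract}
\end{frontmatter}

\section{Introduction}

Let $\alpha\in(0,1)$ and let $K$ be a probability on the positive integers such that
\begin{equation}\label{K}
K(n)\asymp n^{-1-\alpha},\qquad \nabla K(n)=O(n^{-2-\alpha}),\qquad \nabla^2K(n)=O(n^{-3-\alpha}),
\end{equation}
where $\nabla K(n)=K(n+1)-K(n)$. Examples are $K(n)=cn^{-1-\alpha}$ and, with $\alpha=1/2$, the probability that the simple random walk first returns to $0$ at time $2n$. Let $\omega=(\omega_x)_{x\in\Z}$ take finitely many values in $[-1,1]$. For $\beta\ge0$ and $h\in\mathbb R$ put $W_x=e^{\beta\omega_x+h}$. A \emph{path} is a nonempty finite set $\pi=\{x_0<\dots<x_k\}\subset\Z$, and its weight is
\[
q(\pi)=\prod_{i=0}^kW_{x_i}\prod_{i=1}^kK(x_i-x_{i-1}).
\]
The two-point function and the free partition function of an interval $I$ are
\[
Z(x,y)=\sum_{\min\pi=x,\ \max\pi=y}q(\pi),\qquad S(I)=\sum_{\pi\subset I}q(\pi).
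\]
Up to the factor $W_0$, $Z(0,N)$ is the usual partition function of a renewal process with interarrival law $K$ that collects $\beta\omega_x+h$ at each of its points. The free energy and the critical point are
\[
F(\beta,h)=\limsup_{N\to\infty}\frac1N\log Z(0,N)\ge0,\qquad h_c=h_c(\beta)=\sup\{h:F(\beta,h)=0\}.
\]
The function $F(\beta,\cdot)$ is convex and nondecreasing. For $\beta=0$ one has $h_c=0$ and $F(0,\epsilon)\asymp\epsilon^{1/\alpha}$ as $\epsilon\searrow0$. At $\beta=h=0$, $Z(0,n)\asymp n^{\alpha-1}$, and the free partition function, which we denote by $S^\circ(I)$, is of order $|I|^{1+\alpha}$. See \cite{G} for background.

When $\omega$ is i.i.d., the Harris criterion \cite{Harris} is a theorem. Weak disorder is irrelevant for $\alpha<1/2$ \cite{A,T} and relevant for $\alpha>1/2$ \cite{GT,DGLT,AZ}, and the case $\alpha=1/2$ is settled in \cite{GLT,BL}. Poisat \cite{P1,P2} asked how the criterion depends on the structure of the sequence, and showed that the threshold stays at $\alpha=1/2$ for Gaussian disorder with finite range correlations. Longer correlations, for which there is a prediction of Weinrib and Halperin \cite{WH}, are studied in \cite{B,BP,CCP,SWW}.

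The prediction that covers all types of inhomogeneity is due to Luck \cite{L1,L2}. Suppose that sums of $n$ consecutive values of $\omega$ deviate from their mean by about $n^w$. The number $w$ is the \emph{wandering exponent}. The critical renewal visits about $n^\alpha$ of these $n$ sites, so it feels an energy of order $\beta n^\gamma$, where
\[
\gamma=\alpha+w-1 .
\]
A weak potential should thus be irrelevant if $w<1-\alpha$ and relevant if $w>1-\alpha$. Harris's criterion is the case $w=1/2$. The standard testing ground is the class of substitution sequences, where $w$ is explicit and takes a dense set of values in $(0,1)$.

For such sequences there is no average over the disorder, hence no annealed model, and the moment methods of the papers above do not apply. Periodic sequences are fully understood \cite{BG,CGZ}. For the planar Ising model, Tracy \cite{Tracy} treated Fibonacci layers, and Gallone and Mastropietro \cite{GM} proved the irrelevance of weak analytic quasi-periodic couplings. We know of no published proof of Luck's threshold for a pinning model. In this paper we establish it, and we go on to study the critical behaviour on its relevant side.

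\section{Results}

Let $w\in(0,1)$. We use the following upper and lower conditions on the fluctuations of $\omega$.
\begin{itemize}
\item[(U$_w$)] There is $A$ such that, for all $r\ge1$ and $f:\mathbb R^r\to[-1,1]$, there is a number $\langle f\rangle$ with
\[
\Big|\sum_{x\in I}\big(f(\omega_x,\dots,\omega_{x+r-1})-\langle f\rangle\big)\Big|\le A\,r^{1-w}|I|^w\quad\text{for every interval }I.
\]
\item[(L$_w$)] There is $a>0$ such that, for all $n\ge1$, some interval $I$ with $|I|\le n$ satisfies $\big|\sum_{x\in I}(\omega_x-\langle\omega\rangle)\big|\ge an^w$.
\end{itemize}

A substitution $\sigma$ maps each letter of a finite alphabet, with at least two letters, to a nonempty word, and acts on words by concatenation. Let $M_{ab}$ be the number of $b$'s in $\sigma(a)$. We assume that $\sigma$ is primitive, that is, some power of $M$ has positive entries. Let $\lambda_1>1$ be the Perron--Frobenius eigenvalue of $M$ and $\lambda_2$ the largest modulus of the other eigenvalues. Luck's exponent is $w_\sigma=\log\lambda_2/\log\lambda_1$. We say that $\omega$ is \emph{generated by $\sigma$} if $\omega_x=v(\xi_x)$, where $v$ is a function on the alphabet and every finite subword of $\xi$ occurs in some $\sigma^k(a)$. When the alphabet is $\{0,1\}$ we take $v(a)=a$.

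\begin{pr}\label{subst}
Let $\omega$ be generated by $\sigma$. Then \textup{(U$_w$)} holds for every $w\in(0,1)$ with $w>w_\sigma$. Suppose that $\lambda_2>1$, that the eigenvalues of modulus $\lambda_2$ are semisimple, and that the vector $v-\langle\omega\rangle$ has a nonzero component on their eigenspaces. Then \textup{(U$_w$)} and \textup{(L$_w$)} hold with $w=w_\sigma$. On the alphabet $\{0,1\}$ it is enough that $\lambda_2>1$.
\end{pr}

Our first theorem is the criterion itself.

\begin{theo}\label{luck}
Assume \textup{(U$_w$)}. There are $\bar\beta,c,C>0$ such that the following holds for $0<\beta\le\bar\beta$.

\textup{(i)} Let $w<1-\alpha$. Then, for all $\epsilon\ge0$,
\begin{equation}\label{free}
F\big(0,(1-C\beta)\epsilon\big)\le F(\beta,h_c+\epsilon)\le F\big(0,(1+C\beta)\epsilon\big).
\end{equation}
At $h=h_c$, for all $x\in\Z$, $n\ge1$ and all intervals $I$,
\begin{gather}
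c\,n^{\alpha-1}\le Z(x,x+n)\le C\,n^{\alpha-1},\label{two}\\
\big|S(I)/S^\circ(I)-1\big|\le C\beta|I|^{\gamma}.\label{ratio}
\end{gather}

\textup{(ii)} Let $w>1-\alpha$ and assume \textup{(L$_w$)}. Then for every $h$ there is an interval $I$ with
\[
|I|\le C\beta^{-1/\gamma}\qquad\text{and}\qquad\big|S(I)/S^\circ(I)-1\big|\ge c .
\]
This length is optimal: for some $h$, \eqref{ratio} holds whenever $|I|\le c\beta^{-1/\gamma}$.
\end{theo}

Thus $\inf_h\sup_I|S(I)/S^\circ(I)-1|$ tends to $0$ with $\beta$ below the threshold, and stays bounded away from $0$ above it. The second statement is relevance in the weak coupling sense used in \cite{CSZ} for random systems. The Fibonacci, Thue--Morse and period-doubling sequences have $\lambda_2\le1$ and fall under (i) for every $\alpha\in(0,1)$. The Rudin--Shapiro sequence has $w_\sigma=1/2$, and its threshold is $\alpha=1/2$.

The next two theorems show that critical exponents do change above the threshold, however small $\beta$ is. A primitive substitution on $\{0,1\}$ is \emph{ordered} if $\sigma(0)$ and $\sigma(1)$ have the same length $B$ and $\sigma(1)\ge\sigma(0)$ letter by letter. Then $\lambda_1=B$, and $\lambda_2$ is the number of positions where the two words differ.

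\begin{theo}\label{ordered}
Let $\omega$ be generated by an ordered substitution with $w=w_\sigma>1-\alpha$. For every $\beta>0$ and every $h$, in particular at $h_c$,
\[
\limsup_{n\to\infty}\ \sup_x\Big|\frac{\log Z(x,x+n)}{\log n}-(\alpha-1)\Big|\ge\frac\gamma3 .
\]
\end{theo}

For integers $n\ge m\ge3$ and $B=2n+m$, consider the ordered substitution
\begin{equation}\label{family}
\sigma(0)=0^n\,1\,0^{m-1}\,0^n,\qquad\sigma(1)=0^n\,1^m\,0^n,\qquad w=w_\sigma=\frac{\log(m-1)}{\log B}.
\end{equation}

\begin{theo}\label{exponent}
Let $\delta>0$, and let $\omega$ be generated by \eqref{family} with $w\ge1-\alpha+\delta$ and $B\ge B_0(K,\delta)$. Then for every $\beta>0$,
\[
\limsup_{\epsilon\searrow0}\Big|\frac{\log F(\beta,h_c+\epsilon)}{\log\epsilon}-\frac1{\alpha w}\Big|\le C\,\frac{\log\log B}{\log B},
\]
where $C$ depends only on $K$.
\end{theo}

In this family, with $B$ large and $\beta$ small, the exponent of the free energy therefore jumps from $1/\alpha$ to about $1/(\alpha w)$ as $w$ crosses $1-\alpha$. The new value is not the one suggested by random systems. There the exponent is at least $2$ in the i.i.d.\ case \cite{CCFS,GT}, and is predicted to be $1/(1-w)$ for relevant long-range correlations \cite{WH}. If $w>1/(1+\alpha)$, then $1/(\alpha w)<1/(1-w)$. So Luck's inequality decides the stability of the homogeneous critical point, but it is not a smoothing inequality for the perturbed one.

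The proof of Theorem \ref{luck} is a renormalization in the length of the jumps. The critical point is selected by nested intervals, as in Bleher and Sinai \cite{BS}. The flow yields a bounded harmonic function, which plays the part of the Perron--Frobenius eigenvector in the Markov renewal constructions of \cite{CGZ,P1,P2}. Theorem \ref{exponent} concerns a regime far from the homogeneous model. Its proof rests on a decoupling inequality that holds for arbitrary weights.

\begin{rmk}
We do not treat $\alpha\ge1$ or the marginal case $w=1-\alpha$. For a general substitution above the threshold we prove instability; a change of exponent is proved only in the cases of Theorems \ref{ordered} and \ref{exponent}. In the latter we do not show that $\log F/\log\epsilon$ converges for fixed $B$. Condition \textup{(U$_w$)} is uniform in $I$, so it excludes i.i.d.\ sequences.
\end{rmk}

\section{Definitions and notations}

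A \emph{kernel} is a function $X$ on $\Z^2$ with $X(x,y)=0$ for $y<x$. Kernels are multiplied as matrices, and each entry of a product is a finite sum. We write $X(I,J)=\sum_{x\in I,y\in J}X(x,y)$ and $\varphi(I)=\sum_{x\in I}\varphi(x)$. A sequence $(\mu(n))_{n\ge0}$ is identified with the kernel $\mu(y-x)$, and $|\mu|=\sum_n\mu(n)$. The weights $W$ are identified with a diagonal kernel. Then $Z=(W^{-1}-K)^{-1}$, and $G=(1-K)^{-1}$ is the renewal function. For $x\le z<y$, a decomposition according to the jump over $z$ gives
\begin{equation}\label{jump}
Z(x,y)=\sum_{u\le z<u'}Z(x,u)K(u'-u)Z(u',y).
\end{equation}
The next lemma says that, for a good choice of $z$, short jumps contribute no more to such a sum than long ones. Its constant depends only on $K$.

\begin{lem}\label{cut}
Let $J$ be an interval of $r$ integers and let $\varphi,\psi\ge0$. Then
\[
\min_{z\in J}\sum_{x\le z<y}\varphi(x)K(y-x)\psi(y)\le C\sum_{x\le\max J}\ \sum_{y>\min J}\frac{\varphi(x)\psi(y)}{(r+|y-x|)^{1+\alpha}} .
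\]
\end{lem}

\begin{proof}
For every $z$, the terms with $y-x>r$ are bounded by the right-hand side. Let $\Phi(z)$ be the sum of the other terms. To bound it, we set $\varphi$ to zero outside $[\min J-r,\max J]$ and $\psi$ to zero outside $(\min J,\max J+r]$, which does not change $\Phi$ on $J$. Grouping the jumps by their length,
\[
\Phi(z)\le C\sum_{\rho}\rho^{-1-\alpha}\,\varphi\big((z-\rho,z]\big)\,\psi\big((z,z+\rho]\big),
\]
where $\rho$ runs over the powers of $2$ smaller than $2r$. Take square roots term by term, sum over $z$ and use the Cauchy--Schwarz inequality. Since $\alpha<1$,
\[
\sum_{z\in J}\sqrt{\Phi(z)}\le C\sum_\rho\rho^{(1-\alpha)/2}\sqrt{\varphi(\Z)\psi(\Z)}\le Cr^{(1-\alpha)/2}\sqrt{\varphi(\Z)\psi(\Z)} .
\]
Hence $\min_J\Phi\le Cr^{-1-\alpha}\varphi(\Z)\psi(\Z)$. This is enough, because $|y-x|\le3r$ on the supports.
\end{proof}

\section{Proof of Proposition \ref{subst}}

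For $r=1$ the estimate is classical \cite{DT,Ad}. We repeat the argument to obtain the dependence on $r$. Put $\vartheta=\lambda_1^w>1$. In both cases of the proposition, $M^k=\lambda_1^k\Pi+O(\vartheta^k)$, where $\Pi$ is the rank one Perron--Frobenius projection.

Fix $f$ and $r$, and let $k_0$ satisfy $\lambda_1^{k_0}\le r<\lambda_1^{k_0+1}$. For a word $u$, let $\Phi(u)$ be the sum of $f$ over all windows of length $r$ in $v(u)$. Then $|\Phi(uu')-\Phi(u)-\Phi(u')|\le r$. The vectors $\Phi_k=(\Phi(\sigma^k(a)))_a$ therefore satisfy $\Phi_{k_0}=O(r)$ and $\Phi_{k+1}=M\Phi_k+O(r)$. Solving this recursion gives
\[
\Phi_k=\langle f\rangle\lambda_1^k\,\Pi\mathbf 1+O(r\vartheta^{k-k_0}),\qquad k\ge k_0,
\]
for some number $\langle f\rangle=O(1)$. The vector of lengths is $M^k\mathbf 1=\lambda_1^k\Pi\mathbf 1+O(\vartheta^k)$, and $\vartheta^{k_0}\le r$. Hence
\[
\Phi(\sigma^k(a))=\langle f\rangle|\sigma^k(a)|+O(r\vartheta^{k-k_0}).
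\]
A subword of $\xi$ of length $N\ge r$ is a concatenation of two words of length $O(r)$ and of words $\sigma^k(a)$ with $k\ge k_0$ and $\lambda_1^k\le CN$, with a bounded number of words for each $k$. The errors add up to $O(r(N/r)^w)$. This proves (U$_w$), the case $|I|<r$ being trivial.

By primitivity, every $\sigma^k(a)$ occurs in $\xi$. The sum of $v-\langle\omega\rangle$ over this word is the $a$-th coordinate of $M^k(v-\langle\omega\rangle)$. Under the stated hypothesis this vector has norm at least $c\lambda_2^k$, which gives (L$_w$). On $\{0,1\}$, the vector $v-\langle\omega\rangle$ is nonzero and is annihilated by $\Pi$, so it is an eigenvector for the second eigenvalue. \qed

\section{Proof of Theorem \ref{luck}}

In this section we assume (U$_w$), and constants may depend on $K$, $\omega$ and $w$.

\subsection{Truncated models}

Fix a nonincreasing $C^2$ function $\chi$ equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. For $j\ge0$ define $K_j(n)=K(n)\chi(2^{-j}n)$ and
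\begin{gather*}
Z_j=(W^{-1}-K_j)^{-1},\qquad G_j=(1-K_j)^{-1},\\
\Delta_j=Z_j-G_j,\qquad D_j=K_{j+1}-K_j\ge0 .
\end{gather*}
Then $K_0=0$ and $\Delta_0=W-1$. The kernels $Z_j$ and $G_j$ agree with $Z$ and $G$ when $y-x\le2^{j-1}$. By \eqref{K}, $|G_j|=(1-|K_j|)^{-1}\asymp2^{j\alpha}$ and
\[
\sum_n nG_j(n)=|G_j|^2\sum_nnK_j(n)\le C2^j|G_j| .
\]
For $i\le j$ let $\mu_{i,j}=G_jG_i^{-1}=1+G_j(K_j-K_i)\ge0$. We have
\begin{equation}\label{mu}
|\mu_{i,j}|=\frac{|G_j|}{|G_i|}\le C2^{(j-i)\alpha},\qquad\sum_nn\mu_{i,j}(n)\le C2^j|\mu_{i,j}| .
\end{equation}

A kernel $X$ is \emph{local} if $X(x,y)$ is a function of the word $\omega_x\dots\omega_y$ alone. The kernels just defined are local, and so are their products. We measure kernels by their sums over rectangles, so that cancellations count. With $\ell=2^j$, let $a_k(X)$ be the supremum of $|X(I,J)|$ over $x\in\Z$ and over intervals $I\subset[x,x+\ell)$ and $J\subset[x+k\ell,x+(k+1)\ell)$. Set
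\[
\|X\|_j=\ell^{-1-\alpha}\sum_{k\ge0}(1+k)\,a_k(X).
\]

\begin{lem}\label{norms}
\textup{(a)} If $\mu\ge0$, then $\|\mu X\|_j$ and $\|X\mu\|_j$ are at most $C\|X\|_j\sum_n(1+2^{-j}n)\mu(n)$.

\textup{(b)} $\|XD_jY\|_j\le C\|X\|_j\|Y\|_j$.

\textup{(c)} If $X$ is local and $\|X\|_i<\infty$, the mean $\langle X\rangle=\lim_{|I|\to\infty}X(I,\Z)/|I|$ exists and $|\langle X\rangle|\le2^{i\alpha}\|X\|_i$. Moreover, for $j\ge i$,
\[
\|X\|_j\le2^{-j\alpha}|\langle X\rangle|+C\,2^{(j-i)(w-1-\alpha)}\|X\|_i .
\]
\end{lem}

\begin{proof}
(a) Shifting one variable of $X$ by $n$ changes the offset $k$ by at most $1+n/\ell$ and splits an interval into at most two pieces. So it multiplies the norm by at most $C(1+n/\ell)$.

(b) Cut $\Z$ into blocks of length $\ell$. On a product of two blocks, $D_j(u'-u)$ vanishes unless their offset is $0$, $1$ or $2$. By \eqref{K}, $|\nabla^iD_j|\le C\ell^{-1-\alpha-i}$ for $i=0,1,2$. Summation by parts in both variables writes $D_j$, on such a product, as a combination of indicators of rectangles with coefficients of total absolute value at most $C\ell^{-1-\alpha}$. Therefore
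\[
a_k(XD_jY)\le C\ell^{-1-\alpha}\sum_{k-2\le k_1+k_2\le k}a_{k_1}(X)\,a_{k_2}(Y),
\]
and (b) follows.

(c) Let now $\ell=2^i$. Write $a_k$ for the coefficients of $X$ at this scale, and $\mathcal N=\sum(1+k)a_k$. The function
\[
f_k(x)=\ell^{-1}X\big([x,x+\ell),[x+k\ell,x+(k+1)\ell)\big)
\]
depends on $(k+1)\ell$ consecutive values of $\omega$ and is bounded by $a_k/\ell$. The sum $\sum_{x\in I}\sum_kf_k(x)$ is the average of $X(I+s,\Z)$ over $0\le s<\ell$, so it differs from $X(I,\Z)$ by at most $2\mathcal N$. Applying (U$_w$) to each $f_k$, we get
\begin{equation}\label{rows}
X(I,\Z)=|I|\langle X\rangle+O\big(\mathcal N(1+|I|/\ell)^w\big),\qquad\langle X\rangle=\sum_k\langle f_k\rangle .
\end{equation}
This gives the first two claims.

If an interval $I$ lies to the left of an interval or half-line $J$, then $|X(I,J)|\le\sum ka_k\le\mathcal N$, because $k$ pairs of blocks with offset $k$ straddle a given cut. So for arbitrary intervals, $X(I,J)$ differs from $X(I\cap J,\Z)$ by at most $2\mathcal N$. Let $p=2^{j-i}$ and let $a'_k$ be the coefficients at scale $2^j$. By \eqref{rows}, $a'_0\le2^j|\langle X\rangle|+C\mathcal Np^w$. Also $a'_1\le\mathcal N$. For $k\ge2$,
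\[
(1+k)a'_k\le(1+k)\,p\sum_{|k'-kp|<p}a_{k'}\le3\sum_{|k'-kp|<p}k'a_{k'} ,
\]
and these terms add up to at most $6\mathcal N$.
\end{proof}

\subsection{The renormalization flow}

We separate from $\Delta_j$ the part that acts as a shift of $h$. Set
\[
d_j=\|\Delta_j\|_j,\qquad\theta_j=\frac{\langle\Delta_j\rangle}{|G_j|^2},\qquad t_j=2^{j\alpha}\theta_j,\qquad R_j=\Delta_j-\theta_jG_j^2 .
\]
Then $\langle R_j\rangle=0$ and $R_0=W-\langle W\rangle$. We also write $\beta_j=\beta2^{j\gamma}$. Note that $\gamma<\alpha$.

\begin{lem}\label{flow}
There is $c_0>0$ with the following property. If $W\le2$ and $d_i\le c_0$ for all $i<j$, then
\begin{gather}
\|R_j-G_jR_0G_j\|_j\le C\sum_{i<j}2^{(j-i)\gamma}d_i^2,\label{R}\\
d_j\le C\Big(|t_j|+\beta_j+\sum_{i<j}2^{(j-i)\gamma}d_i^2\Big),\label{d}
\end{gather}
and, if $j\ge1$,
\begin{equation}\label{t}
|t_j-2^\alpha t_{j-1}|\le Cd_{j-1}^2,\qquad d_j\le Cd_{j-1}.
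\end{equation}
On the set of $h$ where these hypotheses hold, $t_j$ is continuous in $h$.
\end{lem}

\begin{proof}
Let $i<j$ and $\mu=\mu_{i,i+1}=(1-D_iG_i)^{-1}$. From $Z_{i+1}=(1-Z_iD_i)^{-1}Z_i$ and $G_{i+1}=G_i\mu$ we get $\Delta_{i+1}=(1-Z_iD_i)^{-1}\Delta_i\mu$. Since $1-Z_iD_i=(1-\Delta_iD_i\mu)\mu^{-1}$, this reads
\[
\Delta_{i+1}=\mu\Delta_i\mu+Q_i,\qquad Q_i=\mu\sum_{n\ge1}(\Delta_iD_i\mu)^n\Delta_i\mu .
\]
By \eqref{mu} and Lemma \ref{norms}, if $c_0$ is small the series converges uniformly in norm, $\|Q_i\|_{i+1}\le Cd_i^2$, and $d_{i+1}\le Cd_i$. Continuity in $h$ follows by induction on $i$.

Since $\langle\mu X\mu\rangle=|\mu|^2\langle X\rangle$, we have $\theta_{i+1}-\theta_i=\langle Q_i\rangle/|G_{i+1}|^2$. This gives the first bound in \eqref{t}.

The identity kernel has norm $\|1\|_j=2^{-j\alpha}$, so $\|G_j^2\|_j\le C2^{j\alpha}$ by Lemma \ref{norms}(a). Hence $R_{i+1}=\mu R_i\mu+Q_i'$, where $Q'_i=Q_i-(\theta_{i+1}-\theta_i)G_{i+1}^2$ is local, has mean zero, and satisfies $\|Q'_i\|_{i+1}\le Cd_i^2$. Iterating,
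\[
R_j=G_jR_0G_j+\sum_{i=1}^j\mu_{i,j}\,Q'_{i-1}\,\mu_{i,j}.
\]
For a local kernel $X$ of mean zero, \eqref{mu} and Lemma \ref{norms}(a),(c) give
\[
\|\mu_{i,j}X\mu_{i,j}\|_j\le C\,2^{2(j-i)\alpha}\,2^{(j-i)(w-1-\alpha)}\|X\|_i=C\,2^{(j-i)\gamma}\|X\|_i .
\]
This is where Luck's exponent appears. It proves \eqref{R}. As $\mu_{0,j}=G_j$ and $\|R_0\|_0\le4\beta$, it also gives $\|G_jR_0G_j\|_j\le C\beta_j$, and \eqref{d} follows.
\end{proof}

\begin{lem}\label{shoot}
There is $\eta>0$ such that for $\beta\le\eta$ one can choose $h$ so that $d_j\le C\beta_j$ for every $j$ with $\sum_{i\le j}\beta_i\le\eta$.
\end{lem}

\begin{proof}
We build nested compact intervals $\mathcal H_j$ of values of $h$, such that $t_j$ maps $\mathcal H_j$ onto $[-\beta_j,\beta_j]$. This is possible for $j=0$, since $t_0=e^h\langle e^{\beta\omega}\rangle-1$, and on $\mathcal H_0$ we have $W=1+O(\beta)$.

Suppose that $\mathcal H_j$ has been built, and let $h\in\mathcal H_j$. Note that
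\[
\sum_{i'<i}2^{(i-i')\gamma}\beta_{i'}^2=\beta_i\sum_{i'<i}\beta_{i'}\le\eta\beta_i\qquad(i\le j).
\]
If $\eta$ is small, induction on $i$ in \eqref{d} gives $d_i\le C_1\beta_i$ for $i\le j$, where $C_1$ is three times the constant of \eqref{d}. By \eqref{t}, $t_{j+1}=2^\alpha t_j+O(\eta\beta_j)$. As $2^\alpha>2^\gamma$, the continuous function $t_{j+1}$ takes values above $\beta_{j+1}$ and below $-\beta_{j+1}$ on $\mathcal H_j$. This yields $\mathcal H_{j+1}$. Any $h$ in the intersection of these intervals works.
\end{proof}

If $2^{j-2}<|I|\le2^{j-1}$, then $|S(I)-S^\circ(I)|=|\Delta_j(I,I)|\le2^{j(1+\alpha)}d_j$. So the value of $h$ given by Lemma \ref{shoot} satisfies \eqref{ratio}, for all $I$ if $\gamma<0$ and $\beta$ is small, and for $|I|\le c\beta^{-1/\gamma}$ if $\gamma>0$.

\subsection{The irrelevant case}

Let $\gamma<0$ and take this value of $h$. It remains to prove that $h=h_c$, together with \eqref{free} and \eqref{two}.

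The functions $g_j(x)=Z_j(x,\Z)$ are bounded, because $d_j<\infty$. From $Z_{j+1}=Z_j+Z_jD_jZ_{j+1}$ we get $g_{j+1}=Z_j(1+D_jg_{j+1})$. The sequence $D_j$ is supported in an interval of length $2^{j+1}$ and has total variation at most $C2^{-j(1+\alpha)}$. Summation by parts thus gives, uniformly on $\Z$,
\[
1+D_jg_{j+1}=1+|D_j||G_{j+1}|+O(d_{j+1})=\frac{|G_{j+1}|}{|G_j|}\big(1+O(\beta_j)\big).
\]
As $Z_j\ge0$, the ratio $g_{j+1}/g_j$ obeys the same estimate. Since $\sum_j\beta_j\le C\beta$, the functions $g_j/|G_j|$ converge uniformly to some $g=1+O(\beta)$. Dividing $g_j=W+WK_jg_j$ by $|G_j|\to\infty$, we find $g=WKg$. Hence
\[
p(x,y)=W_xK(y-x)g(y)/g(x)=(1+O(\beta))K(y-x)
\]
is a Markov kernel. Let $(X_k)$ be the corresponding chain. The weight of a path from $x$ to $y$ is its probability under this chain, times $g(x)W_y/g(y)\asymp1$.

Let $\phi(z)=-\log\sum_nK(n)e^{-zn}$ for $z>0$, so that $F(0,\cdot)$ is the inverse function of $\phi$ on $(0,\infty)$. Both $E_x[e^{-z(X_1-x)}]$ and $1-E_x[e^{-z(X_1-x)}]$ are within a factor $1+O(\beta)$ of their homogeneous values. So $-\log E_x[e^{-z(X_1-x)}]=(1+O(\beta))\phi(z)$, uniformly in $x$ and $z$. By the Markov property, at the parameter $h+\epsilon$,
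\begin{equation}\label{laplace}
\sum_yZ(x,y)e^{-z(y-x)}\asymp\sum_{k\ge0}e^{\epsilon(k+1)}\,e^{-k(1+O(\beta))\phi(z)} .
\end{equation}
The free energy is the abscissa of convergence of this series. Therefore $h=h_c$ and \eqref{free} holds.

At $\epsilon=0$ and for $z\le1$, the series is of order $z^{-\alpha}$. Taking $z=1/n$ gives $Z(x,[x,x+n])\le Cn^\alpha$. For the reverse bound, note that the terms with $y-x>Ln$ contribute at most $Ce^{-L/2}n^\alpha$ to \eqref{laplace}, which is less than half of the total if $L$ is a large constant. So $Z(x,[x,x+n])\asymp(1+n)^\alpha$. The same argument applied to the columns of $Z_j$ gives $Z([y-n,y],y)\asymp(1+n)^\alpha$.

Now let $y=x+n$. Restricting \eqref{jump}, with $z=x+\lfloor n/2\rfloor$, to $u\le x+n/3$ and $u'\ge y-n/3$ gives $Z(x,y)\ge cn^{\alpha-1}$. Lemma \ref{cut} with $J=[x,y)$ gives $Z(x,y)\le Cn^{-1-\alpha}n^{2\alpha}$. This proves (i).

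\subsection{The relevant case}

Let $\gamma>0$, assume (L$_w$) and fix any $h$. Let $\eta$ be a small constant, to be chosen last. If $d_0=\sup|W-1|\ge\eta$, a single site serves as the interval $I$. So we assume $d_0<\eta$.

\emph{Step 1: the scale at which the perturbation has size $\eta$.} Let $P_j=\max_{i\le j}2^{(j-i)\gamma}d_i$. Since $\omega$ is not constant, $d_0\ge c\beta$, and so $P_j\ge c\beta_j$. Let $j\ge1$ be the first index with $P_j\ge\eta$, and put $\ell=2^j$ and $P=P_j$. Then $\ell\le C\beta^{-1/\gamma}$, and $P\le C\eta$ by \eqref{t}.

For $i\le j$ we have $d_i\le P2^{-(j-i)\gamma}$. Hence
\[
\sum_{i'<i}2^{(i-i')\gamma}d_{i'}^2\le CP^22^{-(j-i)\gamma},\qquad|t_i|\le2^{-(j-i)\gamma}\big(|t_j|+CP^2\big).
\]
The second bound comes from iterating \eqref{t} backwards and using $\alpha>\gamma$. Inserting both in \eqref{d} gives $P\le Cs+CP^2$, where $s=|t_j|+\beta_j$. Thus, for $\eta$ small, and using \eqref{R},
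\begin{equation}\label{linear}
s\ge c\eta,\qquad\|\Delta_j-G_jUG_j\|_j\le C\eta^2,
\end{equation}
where $U$ is the diagonal kernel $\theta_j+R_0$.

\emph{Step 2: $U$ has large sums.} Let $\Upsilon=\ell^{\alpha-1}\sup_{|I|\le\ell/2}|U(I)|$. Averaging over the translates of an interval gives $\Upsilon\ge|t_j|/2$. Next, $e^h\asymp1$ and $e^{\beta\omega_x}=1+\beta\omega_x+\beta^2f(\omega_x)$ with $|f|\le1$. By (L$_w$) and (U$_w$), for small $\beta$ some interval with $|I|\le\ell/2$ has $|R_0(I)|\ge c\beta\ell^w$. So $\Upsilon\ge c\beta_j-|t_j|/2$, and altogether
\begin{equation}\label{ups}
\Upsilon\ge cs .
\end{equation}

\emph{Step 3: recovering $U$ from $S$.} Let $\Theta=\sup_{|I|\le\ell/2}|S(I)/S^\circ(I)-1|$ and $X=GUG$. Fix $[a,b]$ of length at most $\ell/2$. By \eqref{linear},
\begin{equation}\label{rect}
|X(I,J)|\le C\ell^{1+\alpha}(\Theta+\eta^2)
\end{equation}
whenever $I=J$ is a subinterval of $[a,b]$. Since $X([a',\infty),(-\infty,b'])=X([a',b'],[a',b'])$, inclusion--exclusion extends \eqref{rect} to all subintervals $I,J$ of $[a,b]$.

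Let $\bar K(n)=\sum_{k>n}K(k)$. The identity $\sum_{n=0}^NG(n)\bar K(N-n)=1$ gives
\[
U([a',b'])=\sum_{x\ge a',\ y\le b'}\bar K(x-a')\,X(x,y)\,\bar K(b'-y).
\]
Take $\zeta\in(0,1)$ and $\rho=\lceil\zeta\ell\rceil$, and average over $a'\in[a,a+\rho)$ and $b'\in(b-\rho,b]$. The averaged weights in $x$ and in $y$ are unimodal and bounded by $C\rho^{-\alpha}$. Each of them is therefore a mixture of indicators of intervals, of total mass at most $C\rho^{-\alpha}$. By \eqref{rect}, the average of $U([a',b'])$ is at most $C\rho^{-2\alpha}\ell^{1+\alpha}(\Theta+\eta^2)$ in absolute value.

On the other hand, $[a,b]\setminus[a',b']$ is a union of at most two intervals of length at most $\zeta\ell$. By (U$_w$), their contribution to $\ell^{\alpha-1}U([a,b])$ is $O(\zeta^ws)$. Hence
\[
\Upsilon\le C\zeta^{-2\alpha}(\Theta+\eta^2)+C\zeta^ws .
\]
By \eqref{ups}, a small enough $\zeta$, independent of $\eta$, absorbs the last term. With \eqref{linear} we get $\Theta\ge c\eta-C\eta^2$. Fixing $\eta$ small proves (ii). \qed

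\section{Proofs of Theorems \ref{ordered} and \ref{exponent}}

\subsection{Proof of Theorem \ref{ordered}}

Suppose that the upper limit is smaller than some $\delta<\gamma/3$. Then, for all $x\le y$,
\[
c(1+y-x)^{\alpha-1-\delta}\le Z(x,y)\le C(1+y-x)^{\alpha-1+\delta}.
\]
Let $\ell=B^k$, and let $[x,y]$ and $[x',y']$ carry the words $\sigma^k(0)$ and $\sigma^k(1)$. The second word is obtained from the first by raising $\lambda_2^k=\ell^w$ letters. Choose a path from $x$ to $y$ with probability proportional to its weight. It visits a given $z\in[x,y]$ with probability
\[
\frac{Z(x,z)Z(z,y)}{W_zZ(x,y)}\ge c\,\ell^{\alpha-1-3\delta}.
\]
By Jensen's inequality, $Z(x',y')\ge Z(x,y)\exp(c\beta\ell^{\gamma-3\delta})$. For large $k$ this contradicts the polynomial bounds. \qed

\subsection{Decoupling}

From now on, $c$ and $C$ depend only on $K$. In this subsection the weights $W_x\ge0$ are arbitrary.

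\begin{lem}\label{dec}
Let $b\in\Z$, $r\ge1$, and let $e\ge0$ be a finitely supported function. Let $\Psi(\pi)\ge0$ depend only on $\pi\cap(-\infty,b]$ and vanish when this set is empty. Then
\[
\sum_\pi\Psi(\pi)q(\pi)e(\max\pi)\le C\Big(\max_{(-\infty,b+r]}e+\sum_{y>b}\frac{(Ze)(y)}{(r+y-b)^{1+\alpha}}\Big)\sum_{\max\pi\le b+r}\Psi(\pi)q(\pi).
\]
\end{lem}

\begin{proof}
Let $\varphi(x)=\sum_{\max\pi=x}\Psi(\pi)q(\pi)$. For each $z\in[b,b+r)$, the left-hand side equals
\[
\sum_{x\le z}\varphi(x)e(x)+\sum_{x\le z<y}\varphi(x)K(y-x)(Ze)(y).
\]
Apply Lemma \ref{cut}, and note that $r+y-b\le2(r+|y-x|)$ when $x\le b+r$.
\end{proof}

The mirror image of the lemma holds for the left end of the path. If $\Psi$ depends only on $\pi\cap[a,b]$ and vanishes when this set is empty, the two can be applied in turn. The result is a bound by two boundary factors times the sum over $\pi\subset[a-r,b+r]$.

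A first consequence is a finite-size criterion for delocalization. It is similar in spirit to the fractional moment criteria of \cite{DGLT,P2}.

\begin{lem}\label{fs}
There is $\kappa_0>0$ with the following property. If $\kappa\le\kappa_0$ and $S(I)\le\kappa r^{1+\alpha}$ for all intervals with $|I|\le2r$, then $Z(I,\Z)\le C\kappa r^{1+\alpha}$ for all intervals with $|I|\le r$. In particular the free energy vanishes.
\end{lem}

\begin{proof}
By monotone convergence we may assume that $W$ vanishes outside a finite interval $\Lambda$. Let $\Gamma=\sup_{|I|\le r}Z(I,\Z)<\infty$. Lemma \ref{dec}, with $e=\mathbf 1_\Lambda$, $b=\max I$ and $\Psi=\mathbf 1_{\{\min\pi\in I\}}$, gives $\Gamma\le C(1+\Gamma r^{-1-\alpha})\kappa r^{1+\alpha}$.
\end{proof}

\subsection{Proof of Theorem \ref{exponent}}

Fix $\beta>0$ and let $h>h_c$. Throughout, $B$ is large in terms of $K$ and $\delta$. We have $n\ge B/3$, $m\ge B^{1-\alpha}$ and $\gamma\ge\delta$. We will show that, beyond some level depending on $\beta$, the path avoids the runs of $0$'s and behaves like the homogeneous model along the runs of $1$'s. The number of contacts is then multiplied by about $m^\alpha$ at each level.

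\emph{Tiles.} Let $T(I)=\sum_{\pi\subset I}|\pi|q(\pi)=\partial_hS(I)$. At level $k$, put $\ell=B^k$ and call $\sigma^k(0)$ and $\sigma^k(1)$ the \emph{tiles}. At each level, $\omega$ is a concatenation of tiles. Given any word $u=u_1\dots u_N$, write $\sigma^k(u)$ on an interval $\Lambda=I_1\cup\dots\cup I_N$, set $W=0$ outside $\Lambda$, and define
\[
S_k(u)=\ell^{-1-\alpha}S(\Lambda),\qquad T_k(u)=\ell^{-1-\alpha}T(\Lambda).
\]
Both increase when $u$ is extended or a $0$ is raised to $1$. Moreover $S_{k+1}(u)=B^{-1-\alpha}S_k(\sigma(u))$, and likewise for $T$. Within the word $u$, set
\begin{align*}
g_i&=\ell^{-1-\alpha}Z(I_i,\Lambda),& H_i&=1+\sum_{j>i}g_j\,(j-i)^{-1-\alpha},\\
g_i^*&=\ell^{-1-\alpha}Z(\Lambda,I_i),& H^*_i&=1+\sum_{j<i}g^*_j\,(i-j)^{-1-\alpha}.
\end{align*}
Thus $\sum g_i=\sum g_i^*=S_k(u)$. We use three facts.
\begin{itemize}
\item[(T1)] $g_i\le CS_k(11)H_i$ and $g_i^*\le CS_k(11)H_i^*$.
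\item[(T2)] Let $i\le j$ and $u'=u_{i-1}\dots u_{j+1}$, absent letters being omitted. The paths that meet $I_i\cup\dots\cup I_j$ contribute at most $CH_i^*H_jS_k(u')$ to $S_k(u)$. Their points in these tiles contribute at most $CH_i^*H_jT_k(u')$ to $T_k(u)$.
\item[(T3)] If $\Psi\ge0$ depends only on $\pi\cap I_i$ and vanishes when this set is empty, then $\sum_{\pi\subset\Lambda}\Psi q\ge cH_i^*H_i\sum_{\pi\subset I_i}\Psi q$.
\end{itemize}
The first two follow from Lemma \ref{dec} with $r=\ell$. The third holds because a path in $I_i$ can be extended on either side, a jump between $I_i$ and $I_j$ having weight at least $c(\ell|i-j|)^{-1-\alpha}$.

Call level $k$ \emph{admissible} if $F(\beta,h)\le B^{-k-2}$.

\begin{lem}\label{apriori}
For all $k\ge0$ and $j\ge3$, $S_k(1^j)\ge cj^{1+\alpha}$ and $S_{k+1}(1)\ge c$. If $k$ is admissible, then $S_k(111)\le C$.
\end{lem}

\begin{proof}
Since $F(\beta,h)>0$, Lemma \ref{fs} provides, for each $r$, an interval with $|I|\le2r$ and $S(I)>\kappa_0r^{1+\alpha}$. For $r=\lfloor(j-1)/2\rfloor\ell$, this interval is covered by $j$ tiles, which gives the first bound. For $r=\lfloor n/4\rfloor\ell$, it is covered by at most $n$ tiles. The word that they spell is dominated by a subword of $\sigma(1)$, which gives the second bound.

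Each tile of level $k+2$ contains $\sigma^k(1^m)$, hence $\lfloor m/3\rfloor$ consecutive copies of $\sigma^k(111)$. Consider the paths that visit all these copies and nothing else. A jump between neighbouring copies has weight at least $c\ell^{-1-\alpha}$, and a jump to the next tile of level $k+2$ has weight at least $cB^{-4}\ell^{-1-\alpha}$. Hence
\[
1\ge B^{k+2}F(\beta,h)\ge\lfloor m/3\rfloor\log\big(cS_k(111)\big)-C\log B .
\]
As $m\ge B^{1-\alpha}$, the last claim follows.
\end{proof}

Call level $k$ \emph{polarized} if $S_k(000)\le\kappa_0$. By Lemma \ref{fs} with $r=\ell$, at such a level
\begin{equation}\label{dead}
g_i,\ g_i^*\le C\quad\text{in every word }0^N .
\end{equation}
The next lemma is the only place where $w>1-\alpha$ is essential.

\begin{lem}\label{polar}
There is $k_0\ge1$, depending on $\beta$ but not on $h$, such that every admissible level $k\ge k_0$ is polarized.
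\end{lem}

\begin{proof}
Let $\zeta>0$ be a small constant depending only on $K$, and consider the property
\begin{equation}\label{small}
S_k(0^n)\le\zeta B^{1+\alpha}.
\end{equation}
By \eqref{dead}, it holds at every polarized level, since $B$ is large.

We claim that if $k$ is admissible and satisfies \eqref{small}, then $k+1$ is polarized. Let $r=\lfloor n/4\rfloor\ell\asymp B\ell$, so that an interval of length $2r$ is covered by at most $n$ tiles. Apply Lemma \ref{fs} to the periodic sequence made of tiles $\sigma^k(0)$. By periodicity all tiles have the same value of $Z(I_i,\Z)$, so $g_i,g_i^*\le C\zeta B^\alpha$ in every word $0^N$.

Let now $u$ be a word of length at most $n$ with a single $1$, at position $i$. Then $H_i,H_i^*\le CB^\alpha$. By (T2) and Lemma \ref{apriori},
\[
S_k(u)\le S_k(0^n)+CB^{2\alpha}\le2\zeta B^{1+\alpha}.
\]
In the periodic repetition of $\sigma(0)$, any $n$ consecutive letters contain at most one $1$. So Lemma \ref{fs} applies, with the same $r$, to the periodic sequence made of tiles $\sigma^{k+1}(0)$. It gives $S_{k+1}(000)\le C\zeta\le\kappa_0$, as claimed.

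It remains to show that \eqref{small} holds at some bounded level. Let $\delta_k=S_k(1)-S_k(0)$. We pass from $\sigma(0)$ to $\sigma(1)$ by raising $m-1$ letters, one at a time. Raising the letter $i$ multiplies $q(\pi)$ by $1+\Psi$, where $\Psi\ge0$ depends only on $\pi\cap I_i$ and $\sum_{\pi\subset I_i}\Psi q=\ell^{1+\alpha}\delta_k$. There are at least $n$ letters on each side of $i$. In the word $0^n$ the largest $g_j$ is the first one, so $H_i\ge g_{i+1}\ge S_k(0^n)/n$, and the same bound holds for $H_i^*$. If \eqref{small} fails, (T3) gives
\[
\delta_{k+1}\ge cB^{-1-\alpha}(m-1)(\zeta B^\alpha)^2\delta_k=c\zeta^2B^\gamma\delta_k\ge2\delta_k .
\]
Now $F(\beta,h)>0$ forces $h+\beta>0$, so $\delta_0=e^{h+\beta}-e^h\ge1-e^{-\beta}$. At admissible levels $\delta_k\le C$. Take $k_0\ge1$ with $2^{k_0}(1-e^{-\beta})>C$. If $k\ge k_0$ is admissible, then \eqref{small} holds at some level below $k_0$. By the claim, all the following levels up to $k$ are polarized.
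\end{proof}

\begin{lem}\label{contacts}
If $k\ge k_0$ and $k+1$ is admissible, then
\[
T_{k+1}(1)\ge c\,m^\alpha\,T_k(1),\qquad T_{k+1}(111)\le C\,m^\alpha\log B\ T_k(111).
\]
\end{lem}

\begin{proof}
\emph{Step 1: runs of $0$'s.} Let $u$ be $\sigma(1)$ or $\sigma(111)$. By Lemma \ref{apriori}, $S_k(u)\le CB^{1+\alpha}$. We claim that $H_i\le C$ if there is no $1$ among the $n$ letters after position $i$. For $i<j\le i+n/2$, apply Lemma \ref{dec} with $b=\max I_j$, $r=\lfloor n/2\rfloor\ell$ and $\Psi=\mathbf 1_{\{\min\pi\in I_j\}}$. With \eqref{dead}, it gives $g_j\le C(1+n^{-1-\alpha}S_k(u))\le C$. The terms with $j>i+n/2$ contribute at most $Cn^{-1-\alpha}S_k(u)\le C$ to $H_i$. This proves the claim, and its mirror image holds for $H_i^*$.

For each $0$ in $u=\sigma(111)$, one of $H_i$ and $H_i^*$ is therefore bounded. Also $\sum_i(H_i+H_i^*)\le C(B+S_k(u))\le CB^{1+\alpha}$. For each run $1^m$, the factors $H^*$ at its first letter and $H$ at its last letter are both bounded. Applying (T2) to each $0$ and to each run,
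\begin{equation}\label{reduce}
T_k(\sigma(111))\le CB^{1+\alpha}T_k(111)+CT_k(1^{m+2}).
\end{equation}
In the same way, by Lemma \ref{apriori}, (T2) and \eqref{dead},
\[
cB^{1+\alpha}\le S_k(\sigma(1))\le S_k(0^B)+CS_k(1^{m+2})\le CB+CS_k(1^{m+2}).
\]
For $j\ge2$, (T2) applied to the first $j-1$ letters of $1^{j+1}$ gives
\[
S_k(1^{j+1})\le C(1+S_k(11))S_k(1^j)+S_k(11)\le CS_k(1^j).
\]
Since $S_k(1^m)\le S_k(\sigma(1))\le CB^{1+\alpha}$, we conclude that
\begin{equation}\label{Sigma}
\Sigma:=S_k(1^N)\asymp B^{1+\alpha}\qquad\text{for }N\in\{m,m+2\}.
\end{equation}

\emph{Step 2: runs of $1$'s.} We now work in the word $1^N$ with $N\in\{m,m+2\}$. By periodicity, $g_i$ is nonincreasing and $g_i^*$ is nondecreasing. Both lie between $S_k(1)\ge c$ and $\Sigma$. Together with (T1), this gives $H_i\asymp g_i$ and $H_i^*\asymp g_i^*$. By (T2) and (T3),
\begin{equation}\label{sandwich}
c\,T_k(1)\sum_ig_i^*g_i\le T_k(1^N)\le C\,T_k(111)\sum_ig_i^*g_i .
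\end{equation}
We will show that
\begin{equation}\label{overlap}
cN^\alpha\Sigma\le\sum_ig_i^*g_i\le CN^\alpha\,\Sigma\log B .
\end{equation}

For the upper bound, use monotonicity to split $\{1,\dots,N\}$ into at most $C\log B$ intervals, on each of which both $g_i$ and $g_i^*$ vary by a factor at most $2$. Consider one of them, with $p$ elements, and let $i$ belong to it. If $p\ge2$, the paths with a jump from its left half to its right half show that $\Sigma\ge cp^2p^{-1-\alpha}g_i^*g_i$. If $p=1$, the same bound follows from (T3). So this interval contributes at most $Cp^\alpha\Sigma$ to the sum.

For the lower bound, let $N/3\le i\le2N/3$. By Lemma \ref{apriori}, $g_i\ge S_k(1^{N-i+1})/N\ge cN^\alpha$, and likewise $g_i^*\ge cN^\alpha$. The paths that end in $I_i$ or before it, or that start in $I_i$ or after it, contribute to $\Sigma$ at most
\[
N(g_i^*+g_i)\le CN^{1-\alpha}g_i^*g_i .
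\]
Every other path has a jump over each $z\in I_i$. By Lemma \ref{cut} with $J=I_i$, these paths contribute at most
\[
C\sum_{j\le i\le j'}g_j^*\,g_{j'}\,(1+j'-j)^{-1-\alpha}\le CN^{1-\alpha}g_i^*g_i .
\]
Hence $g_i^*g_i\ge cN^{\alpha-1}\Sigma$, and summing over these $i$ proves \eqref{overlap}.

The lemma follows from \eqref{reduce}--\eqref{overlap} and $T_{k+1}(1)\ge B^{-1-\alpha}T_k(1^m)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exponent}]
Below, $c'$ and $C'$ may also depend on $\beta$ and $B$. Let $h=h_c+\epsilon$ and let $k$ be the largest admissible level, so that
\begin{equation}\label{Fk}
B^{-k-3}<F(\beta,h)\le B^{-k-2}.
\end{equation}
As $\epsilon\searrow0$, $k\to\infty$, and we assume $k\ge k_0$. Level $k$ is admissible at every $h'\in(h_c,h]$. At level $k_0$ we have $T_{k_0}(1)\ge S_{k_0}(1)\ge c$ and $T_{k_0}(111)\le3B^{k_0}S_{k_0}(111)\le C'$. By Lemma \ref{contacts}, for all these $h'$,
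\begin{equation}\label{Tk}
c'(cm^\alpha)^k\le T_k(1)\le T_k(111)\le C'(Cm^\alpha\log B)^k .
\end{equation}
Since $T_k(1)=\partial_hS_k(1)$ and $S_k(1)\le C$ at $h$, integration over $h'$ gives $\epsilon\le C'(cm^\alpha)^{-k}$.

For the converse, consider the paths from $0$ to $N$, and a tile $I=[a,b]$ whose two neighbours lie in $(0,N)$. Apply Lemma \ref{dec} on both sides, with $r=\ell$, $\Psi=|\pi\cap I|$, and the indicators of $0$ and $N$ as boundary functions. The sum of $|\pi\cap I|\,q(\pi)$ over these paths is at most
\[
C\ell^{1+\alpha}T_k(111)\sum_{x<a,\ y>b}\frac{Z(0,x)\,Z(y,N)}{(\ell+a-x)^{1+\alpha}(\ell+y-b)^{1+\alpha}} .
\]
As $(\ell+a-x)(\ell+y-b)\ge\ell(y-x)/2$, \eqref{jump} bounds this by $CT_k(111)Z(0,N)$. Summing over the tiles,
\[
\partial_h\log Z(0,N)\le CT_k(111)N/\ell+C\ell .
\]
Integrate from $h_c$ to $h$ and let $N\to\infty$. With \eqref{Fk} and \eqref{Tk}, this gives $\epsilon\ge c'(Cm^\alpha\log B)^{-k}$.

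We have shown that, as $\epsilon\searrow0$,
\[
-\log\epsilon=k\big(\alpha\log m+O(\log\log B)\big)+o(k),\qquad-\log F(\beta,h)=k\log B+o(k),
\]
where the constant in $O(\cdot)$ depends only on $K$. Since $\log m=w\log B+O(1)$ and $w\ge1-\alpha$, the theorem follows.
\end{proof}

\end{document}
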